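\documentclass{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\newcommand{\Z}{{\mathbb Z}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\CC}{{\mathbb C}}
\newcommand{\EE}{{\mathbb E}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\GG}{{\mathbb G}}
\newcommand{\E}{\mathrm{e}}
\newcommand{\I}{\mathrm{i}}
\newcommand{\cA}{{\mathcal A}}
\newcommand{\cB}{{\mathcal B}}
\newcommand{\cC}{{\mathcal C}}
\newcommand{\cE}{{\mathcal E}}
\newcommand{\cF}{{\mathcal F}}
\newcommand{\cH}{{\mathcal H}}
\newcommand{\cQ}{{\mathcal Q}}
\newcommand{\cS}{{\mathcal S}}
\DeclareMathOperator{\err}{err}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{definition}[lemma]{Definition}
\numberwithin{equation}{section}

\begin{document}

\title[Exponential storage time for the disordered toric code]{Exponential storage time for the disordered toric code with free-fermion perturbations}
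\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{Toric code, quantum memory, dynamical localization}
\subjclass[2020]{Primary 81P73; Secondary 82B44, 47B80}

\begin{abstract}
We prove that the two-dimensional toric code with random couplings preserves
quantum information for an exponentially long time under weak free-fermion
perturbations. The initial state may contain a positive density of errors,
and the read-out is a single round of minimum weight matching.
\end{abstract}

\maketitle

\section{Introduction}

By \cite{bhm}, the spectral gap of the toric code \cite{k03} survives weak local
perturbations. This does not make the code a good memory, even at zero
temperature. If the perturbation is unknown and the information is written into
the unperturbed ground space, the state contains a positive density of
excitations, and these move. Arbitrarily weak perturbations can destroy the
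information in a time logarithmic in the size of the system \cite{pksc}.
Wootton and Pachos \cite{wp} and Stark, Pollet, Imamo\u{g}lu and Renner
\cite{spir} proposed that random couplings should repair this by Anderson
localization, and \cite{wp} predicts that a positive density of initial errors
can then be tolerated. The problem is to prove this for the full many-body
dynamics, in which pairs of excitations are created everywhere.

Let $T=(\Z/L\Z)^2$, with a qubit on each edge $b$ and Pauli matrices $X_b,Z_b$.
The stabilizers are $A_x$, the product of the $X_b$ over the edges at $x$, and
$B_x$, the product of the $Z_b$ around the face with lower left corner $x$.
The code space $\cC$, on which they all equal $1$, has dimension four. We consider
\begin{equation}\label{eq:H}
 H=-\frac12\sum_{x\in T}(J_xA_x+J'_xB_x)+V,
\end{equation}
where the $J_x,J'_x$ are independent random variables with values in $[-M,M]$
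and densities bounded by $M$. The perturbation $V$ is not random. The initial
state is $\cE g$, where $g\in\cC$ and $\cE$ is a random product of Pauli
matrices, independent of the couplings. We say that $\cE$ has {\em rate $p$} if,
for any $k$ given qubits, it acts nontrivially on all of them with probability
at most $p^k$.

For $b=\{x,y\}$, let $b^*$ be the common edge of the faces with lower left
corners $x$ and $y$. For a set $P$ of edges, put
\[
 Z(P)=\prod_{b\in P}Z_b,\qquad X(P)=\prod_{b\in P}X_{b^*},
\]
and let $\partial P$ be the set of sites of odd degree in $P$. Then $Z(P)$
anticommutes with $A_x$, and $X(P)$ with $B_x$, exactly when $x\in\partial P$.

The read-out is the usual one \cite{dklp}. One measures the sets
$S=\{x:A_x=-1\}$ and $S'=\{x:B_x=-1\}$; let $\Pi_s$ be the projection onto the
outcome $s=(S,S')$. One then applies $C_s=Z(F_s)X(F'_s)$, where $F_s,F'_s$ are
edge sets of minimal cardinality with $\partial F_s=S$ and $\partial F'_s=S'$.
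Ties are broken by any fixed rule. The worst-case infidelity of a unitary $U$ is
\begin{equation}\label{eq:err}
 \err(U)=\max_{g\in\cC,\ \|g\|=1}\Big(1-\sum_s|\langle g,C_s\Pi_sUg\rangle|^2\Big).
\end{equation}
Following \cite{bk}, the {\em storage time} is the first $t\ge0$ at which
$\err(\E^{-\I tH}\cE)$ reaches a fixed threshold, say $1/100$.

Our perturbations are built from one of two graphs $\GG$. Their vertices, called
{\em modes}, sit at the sites of $T$. Their edges, called {\em links}, carry
operators.
\begin{itemize}
\item[(I)] There are two modes $x^1,x^2$ at each site. The link $x^1x^2$ carries
 $A_x$. The links $x^2(x+e_1)^1$ and $x^1(x+e_2)^2$ carry $Z_bX_{b^*}$, with
 $b=\{x,x+e_1\}$ and $b=\{x,x+e_2\}$ respectively.
\item[(II)] There are four modes at each site. The links $x^1x^2$ and $x^3x^4$
 carry $A_x$ and $B_x$. For $b=\{x,x+e_1\}$, the links $x^2(x+e_1)^1$ and
 $x^4(x+e_1)^3$ carry $Z_b$ and $X_{b^*}$.
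\end{itemize}
For a path $\pi$ in $\GG$, let $V_\pi$ be the product of its link operators,
multiplied by $\I$ if this is needed to make it self-adjoint. A {\em free-fermion
perturbation of range $R$ and strength $\varepsilon$} is an operator
$V=\sum_\pi v_\pi V_\pi$ with $v_\pi\in[-\varepsilon,\varepsilon]$. Here $\pi$
runs over the paths of one of the two graphs that have distinct ends and at most
$R$ links. The basic examples are
\begin{equation}\label{eq:ex}
 V_{\rm I}=\sum_b v_bZ_bX_{b^*},\qquad
 V_{\rm II}=\sum_{b\text{ horizontal}}(v_bZ_b+v'_bX_{b^*}).
\end{equation}
The first couples neighboring qubits. It creates the fermionic excitations of the
code and moves them throughout the plane \cite{ckr}, as in Kitaev's honeycomb
model \cite{k06}. The second is a magnetic field on every qubit, and it moves
excitations along rows.

The closest earlier results are the following.
\begin{enumerate}
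\item The papers \cite{wp,spir} obtain localization, numerically and analytically
 respectively, for a fixed number of excitations. As noted in \cite{bk}, they
 neglect pair creation.
\item Kay \cite{kay} reduced $V_{\rm II}$ to Ising chains and decoded each row
 separately. He argued that the storage time is logarithmic in $L$ for constant
 couplings and at least polynomial for random ones, and he asked what happens
 with the two-dimensional decoder. Wilson loops and entanglement of the
 disordered code in external fields are studied in \cite{zeng}.
\item Bravyi and K\"onig \cite{bk} proved an exponential storage time for the
 one-dimensional Majorana chain with a quadratic perturbation, assuming a
 conjectured localization estimate.
\item Thresholds for coherent errors were recently proved by Tamiya and Koashi
 \cite{tk} and by Han, Zhao, Xu, Wang and Liu \cite{han}. They concern noise which
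 is weak everywhere. For large $t$, the evolution $\E^{-\I tH}$ is not of this kind.
\end{enumerate}

We prove the prediction of \cite{wp,spir}, up to exponentially long times, for
all the perturbations defined above.

\begin{theorem}\label{thm:main}
Let $M,R,c>0$. There are $\varepsilon,p,L_0>0$ such that the following holds for
$L\ge L_0$. If $V$ is a free-fermion perturbation of range $R$ and strength
$\varepsilon$, and $\cE$ has rate $p$, then with probability at least $1-\E^{-cL}$,
\begin{equation}
 \sup_{|t|\le \E^{cL}}\err(\E^{-\I tH}\cE)\le \E^{-cL}.
\end{equation}
\end{theorem}

In terms of averages this reads as follows.

\begin{corollary}\label{cor:main}
In the setting of Theorem~\ref{thm:main},
\begin{equation}
 \EE\sup_{|t|\le \E^{cL}}\err(\E^{-\I tH}\cE)\le 2\E^{-cL},
\end{equation}
and the expected storage time is at least $\frac12\E^{cL}$.
\end{corollary}

To our knowledge, this is the first proof of an exponential storage time for the
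toric code under a perturbation which acts on all qubits and creates pairs. No
localization hypothesis is made. The decoder uses no information about $V$ or
the couplings. The disorder may be arbitrarily weak, for instance uniform on
$[1,1+\delta]$, provided $\varepsilon$ is small in terms of $\delta$.

The restriction to free fermions is essential to the proof. We do not treat
general local perturbations, such as $\varepsilon\sum_bZ_b$ with the sum over all
edges. For these the question is one of many-body localization in two
dimensions, and it remains open. It would also be interesting to find the exact
exponential rate of the storage time.

\bigskip

The proof has three parts. Section~\ref{sec:decode} shows that the decoder
corrects a unitary which is arbitrary inside a sparse family of boxes and weak
outside them. That section does not refer to $H$. Section~\ref{sec:fermion} puts
$\E^{-\I tH}$ in this form, given a decay estimate for a one-particle evolution.
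Section~\ref{sec:loc} proves that estimate. The usual bound in expectation does
not suffice for our argument, since we need to know that the places where
localization fails are jointly sparse.

Throughout, $|x-y|$ is the $\ell^\infty$ distance on $T$ and
$\Lambda_r(z)=\{y:|y-z|\le r\}$. Connectedness refers to the edges of $T$. There
are at most $L^216^n$ connected sets of $n$ sites. Edge sets are added modulo $2$.
An edge set $P$ is {\em trivial} if it is a sum of boundaries of faces, in which
case $Z(P)$ and $X(P)$ are products of stabilizers.

\section{Reduction to a factorization of the evolution}
\label{sec:decode}

Let $\cB$ be a family of boxes $\Lambda_r(z)$ with integer radii $1\le r\le L/5$,
none of which contains another. Let $W$ be the union of their boundaries
$\{y:|y-z|=r\}$. Up to a phase, write $\cE=Z(P_0)X(P'_0)$, and let $N$ be the set of
ends of edges in $P_0\cup P'_0$.

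\begin{definition}
The pair $(\cB,\cE)$ is sparse if every connected set $K\subset T$ with
$|K|\ge L/10$ satisfies $|K\cap(W\cup N)|\le |K|/100$.
\end{definition}

In this section we assume that $(\cB,\cE)$ is sparse and that $L$ is large. An
edge is {\em bad} if both its ends lie in one box of $\cB$, and {\em good}
otherwise. Let $G$ be the set of ends of good edges. A {\em cell} is a connected
component of the graph on $T$ formed by the bad edges. A {\em region} is a
connected union of cells. The {\em skeleton} of a region $\Omega$ is
$\Omega^\circ=\Omega\cap(G\cup W)$, and $\Omega$ is {\em large} if
$|\Omega^\circ|\ge L/10$.

A point of $G$ which lies in a box must lie on the boundary of that box. Hence
every point of $G\setminus W$ is a cell by itself.

\begin{lemma}\label{lem:geo}
If a cell has more than one point, its intersection with $W$ is connected by bad
edges. The skeleton of a region is connected and determines the region. A region
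which is not large lies in a square with fewer than $L/10$ sites per side. No
cell is large.
\end{lemma}

\begin{proof}
Suppose that two boxes of $\cB$ meet. Neither contains the other, so the boundary
of the first has points both inside and outside the second. Being connected, it
meets the boundary of the second. This gives the first claim.

Adjacent cells are joined by a good edge, whose ends lie in $G$. Thus
$\Omega^\circ$ is connected. It meets every cell of $\Omega$, and so determines
$\Omega$. A box and its boundary have the same coordinate projections, and hence
so do $\Omega$ and $\Omega^\circ$. This gives the third claim. The skeleton of a cell
with more than one point lies in $W$, so the last claim follows from sparseness.
\end{proof}

In particular $G\neq\emptyset$. Let $\rho(x)=\min_{z\in G}|x-z|$. Give each edge $b$
the length $(1+\min_{x\in b}\rho(x))^{-1}$, and let $d$ be the resulting path metric.
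Good edges have length $1$, and $d(x,y)\le2|x-y|$.

\begin{lemma}\label{lem:metric}
The metric $d$ has the following properties.
\begin{itemize}
\item[(a)] If $z\in G$, then $d(z,x)\ge\log(1+|x-z|)$.
\item[(b)] If $|x-y|\ge L/10$, then $d(x,y)\ge L/25$.
\item[(c)] If $d(x,y)\ge2$, or if $x,y$ lie in different cells, then $\rho(x)\le2|x-y|$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) For each $0\le j<|x-z|$, a path from $z$ to $x$ has an edge whose ends are at
distances $j$ and $j+1$ from $z$. Its length is at least $1/(1+j)$.

(b) The cells meeting a geodesic from $x$ to $y$ form a region $\Omega$, which is
large by Lemma~\ref{lem:geo}. Each point of $\Omega^\circ\setminus W$ is an end of a
good edge of the geodesic. So $d(x,y)\ge\frac12\cdot\frac{99}{100}\cdot\frac L{10}$.

(c) Suppose that $\rho(x)>2|x-y|$. Then $\rho>|x-y|$ along a shortest lattice path
from $x$ to $y$. All its edges are bad, and their total length is less than $2$.
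\end{proof}

For an edge set $P$, let $\cA(P)$ be the algebra generated by all stabilizers and
by the $Z_b,X_{b^*}$ with $b\in P$. Write $\cA_{\rm bad}$ when $P$ is the set of bad
edges. For each unordered pair $e=\{x,y\}$ of sites, with $x=y$ allowed, put
$d(e)=d(x,y)$ and fix a $d$-geodesic $P_e$ from $x$ to $y$.

The proof of the next theorem resums clusters which contain both the error and the
correction. Such a resummation is used in \cite{han} for weak coherent noise. Here
the clusters also contain boxes in which nothing is small, and we need to charge
these only for their boundaries.

\begin{theorem}\label{thm:decode}
There is an absolute constant $\lambda_0$ such that the following holds for
$\lambda\ge\lambda_0$. Let $U_0\in\cA_{\rm bad}$ be unitary, and let
$Q_e=-Q_e^*\in\cA(P_e)$ satisfy $\|Q_e\|\le8\E^{-\lambda d(e)}$. Then
\[
 U=\cE\,U_0\exp\Big(\sum_eQ_e\Big)
\]
satisfies $\err(U)\le\E^{-\lambda L/100}$.
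\end{theorem}

\begin{proof}
Let $g^\perp$ denote the projection onto the orthogonal complement of $g$. Then
\begin{equation}\label{eq:err2}
 \err(U)=\max_g\sum_s\|g^\perp C_s\Pi_sUg\|^2 .
\end{equation}
Fix a unit vector $g\in\cC$.

{\em Step 1: expansion.} Call $e$ {\em active} if $P_e$ contains a good edge. For a
set $I$ of active pairs, let $U(I)$ be $U$ with the $Q_e$ for active $e\notin I$
deleted. Put
\[
 \Delta(I)=\sum_{J\subset I}(-1)^{|I\setminus J|}U(J),
\]
so that $U=\sum_I\Delta(I)$. For disjoint $I,I'$ we have
\begin{equation}\label{eq:resum}
 \Big\|\sum_{J\subset I'}\Delta(I\cup J)\Big\|
 =\Big\|\sum_{J\subset I}(-1)^{|I\setminus J|}U(J\cup I')\Big\|
 \le\prod_{e\in I}\|Q_e\|.
\end{equation}
To see the inequality, replace $Q_e$ by $t_eQ_e$ for $e\in I$ in $U(I\cup I')$. The
middle sum is the integral over $[0,1]^I$ of the mixed derivative in the $t_e$. By
Duhamel's formula, that derivative is a sum of $|I|!$ integrals over a simplex of
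volume $1/|I|!$. Each integrand is a product of unitaries and the $Q_e$, $e\in I$.

Given $(I,s)$, form the graph on $T$ whose edges are the bad edges and those of
$P_0,P'_0,F_s,F'_s$ and $P_e$, $e\in I$. Its components are regions, which we call
{\em clusters}. The vector $\Pi_s\Delta(I)g$ is a linear combination of vectors
$Z(P)X(P')g$ such that
\begin{equation}\label{eq:P}
 P,P'\subset\{\text{bad edges}\}\cup P_0\cup P'_0\cup\bigcup_{e\in I}P_e,\qquad
 \partial P=\partial F_s,\quad\partial P'=\partial F'_s .
\end{equation}
If no cluster is large, the cycles $P+F_s$ and $P'+F'_s$ split into cycles lying in
small squares. They are then trivial, and $C_s\Pi_s\Delta(I)g$ is a multiple of $g$.
By \eqref{eq:err2}, it remains to show that $\|\psi\|\le\E^{-\lambda L/200}$, where
\[
 \psi=\sum_{(I,s)\text{ with a large cluster}}\Pi_s\Delta(I)g .
\]

{\em Step 2: a large cluster is expensive.} Suppose that $\Pi_s\Delta(I)g\ne0$, and
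let $\Omega$ be a large cluster with $n=|\Omega^\circ|$. We claim that
\begin{equation}\label{eq:long}
 \ell:=\sum_{e\in I:\ P_e\text{ in }\Omega}d(e)\ge\frac n8 .
\end{equation}
Put $k=n/100$. Let $D$ be the set of good edges in $\Omega$ which belong to $P_0$,
to $P'_0$ or to some $P_e$ with $e\in I$. Those of the first two kinds have both ends in
$\Omega^\circ\cap N$. Hence $|D|\le\ell+2k$.

Choose $P$ as in \eqref{eq:P}, and let $D_1$ be the set of good edges of the cycle
$P+F_s$ in $\Omega$. Then $\partial D_1$ is also the boundary of the set of bad edges of
this cycle in $\Omega$. So it lies in $W$ and meets each cell in an even number of
points. By Lemma~\ref{lem:geo}, there is a forest $D_2$ on $W\cap\Omega$ with
$\partial D_2=\partial D_1$, and $|D_2|\le k$. Minimality of $F_s$ gives
$|F_s+D_1+D_2|\ge|F_s|$. Therefore
\[
 |F_s\cap D_1|\le|D_1\setminus F_s|+|D_2|\le|D|+k .
\]
Every good edge of $F_s$ in $\Omega$ lies in $D$ or in $F_s\cap D_1$. The same argument
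applies to $F'_s$. So the graph of Step 1 has at most $3|D|+2k\le3\ell+8k$ good edges in
$\Omega$. Each point of $\Omega^\circ\setminus W$ is an end of one of them. Thus
$n-k\le6\ell+16k$, which implies \eqref{eq:long}.

{\em Step 3: summation.} By inclusion and exclusion, the indicator that a large
cluster exists equals
\[
 \sum_{\cF}(-1)^{|\cF|+1}\,1[\text{every }\Omega\in\cF\text{ is a cluster}],
\]
where $\cF$ runs over the nonempty families of disjoint large regions. Fix $\cF$, and
let $I'$ be the set of active pairs whose paths avoid all its members. The indicator
for $\cF$ vanishes unless $I=I_0\cup J$, where $J\subset I'$ and each path of $I_0$ lies
in a member of $\cF$. In that case it is a function $\chi(I_0,s)$ which does not
depend on $J$. So, up to sign, $\cF$ contributes to $\psi$ the vector
\[
 \sum_{I_0}\Big(\sum_s\chi(I_0,s)\Pi_s\Big)\sum_{J\subset I'}\Delta(I_0\cup J)g .
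\]
By Step 2, we may keep only those $I_0$ which satisfy \eqref{eq:long} for every
$\Omega\in\cF$. The operator in parentheses is an orthogonal projection. By
\eqref{eq:resum}, the norm of the contribution is at most $\prod_{\Omega\in\cF}w(\Omega)$,
where
\[
 w(\Omega)=\E^{-\lambda|\Omega^\circ|/16}
 \exp\Big(\sum_{e\text{ active},\ P_e\text{ in }\Omega}8\E^{-\lambda d(e)/2}\Big).
\]
The geodesic of each such $e=\{x,y\}$ passes through some $z\in G\cap\Omega$, and then
$d(e)=d(x,z)+d(z,y)$. For $\lambda\ge6$, Lemma~\ref{lem:metric}(a) bounds the last sum by
$C_1|\Omega^\circ|$, with $C_1=8(\sum_{x\in\Z^2}(1+|x|)^{-3})^2$. Counting regions by
their skeletons, we obtain for $\lambda\ge\lambda_0$
\[
 \omega:=\sum_{\Omega\text{ large}}w(\Omega)
 \le L^2\sum_{n\ge L/10}\big(16\,\E^{C_1-\lambda/16}\big)^n\le\frac12\E^{-\lambda L/200}.
\]
Finally, $\|\psi\|\le\E^\omega-1\le2\omega$.
\end{proof}

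\section{Reduction to one particle}
\label{sec:fermion}

We first describe the fermions. The construction is standard \cite{k06,cf}, but we
must keep track of how it depends on the encoded state.

In both graphs $\GG$, two link operators anticommute if the links have exactly one
common end, and they commute otherwise. In case (I) this holds because, for
$b\neq b'$, the links of $b$ and $b'$ have a common end exactly when $b'=b^*$ or
$b=(b')^*$. Orient each link $\alpha\beta$, let $\gamma_{\alpha\beta}$ be $\I$ times its
operator, and put $\gamma_{\beta\alpha}=-\gamma_{\alpha\beta}$. For a path
$\pi=(\alpha_0,\dots,\alpha_n)$, put
\[
 \gamma_\pi=\gamma_{\alpha_0\alpha_1}\cdots\gamma_{\alpha_{n-1}\alpha_n}.
\]
Let $c_\alpha$ be anticommuting involutions. The $\gamma_{\alpha\beta}$ have the same
squares and commutation signs as the $c_\alpha c_\beta$. Hence the $\gamma_\pi$ have the
same squares and commutation signs as the $c_{\alpha_0}c_{\alpha_n}$.

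Let $[\pi]$ be the set of edges of $T$ which $\pi$ traverses an odd number of times.
Up to a phase and a product of stabilizers, $\gamma_\pi$ is one of $Z([\pi])X([\pi])$,
$Z([\pi])$ and $X([\pi])$. Consequently,
\begin{equation}\label{eq:deform}
 \gamma_\pi\in\cA(P)\quad\text{whenever $P+[\pi]$ is trivial.}
\end{equation}

For closed $\pi$, the operator $\gamma_\pi$ is an involution which commutes with all
link operators and all stabilizers. Choose an orthonormal basis $g_1,\dots,g_4$ of
$\cC$ consisting of joint eigenvectors of these involutions. Let $\cH_a$ be the space
generated from $g_a$ by the link operators. Each closed path acts on $\cH_a$ as a
sign. By \eqref{eq:deform}, this sign does not depend on $a$ if $[\pi]$ is trivial.
In case (I), $A_xB_x$ commutes with all link operators, so $B_x=A_x$ on $\cH_a$.

All matrices below are indexed by modes and vanish between different components of
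$\GG$. We regard them as operators on $\ell^2(T;\CC^\kappa)$, where $\kappa\in\{2,4\}$,
and write $Y(x,y)$ for their $\kappa\times\kappa$ blocks. Fix a spanning tree in each
component of $\GG$, and let $\Gamma_{\alpha\beta}$ be $\gamma_\pi$ for the tree path from
$\alpha$ to $\beta$. Then $\Gamma_{\alpha\beta}\Gamma_{\beta\delta}=\Gamma_{\alpha\delta}$,
$\Gamma_{\alpha\beta}=-\Gamma_{\beta\alpha}$ for $\alpha\ne\beta$, and operators with
disjoint indices commute. So
\[
 \cS(Y)=\frac14\sum_{\alpha,\beta}Y_{\alpha\beta}\Gamma_{\alpha\beta}
\]
is a Lie algebra homomorphism from the real antisymmetric matrices to the skew-adjoint
operators.

For $\alpha,\beta$ in one component, fix a path $\pi_{\alpha\beta}$ between them which
follows a shortest lattice path in $T$. We take $\pi_{\beta\alpha}$ to be its reverse
and $\pi_{\alpha\alpha}$ to be empty. On $\cH_a$ we have
$\gamma_{\pi_{\alpha\beta}}=s_a(\alpha,\beta)\Gamma_{\alpha\beta}$ with a sign
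$s_a(\alpha,\beta)=s_a(\beta,\alpha)$. Define
\[
 \cQ(Y)=\frac14\sum_{\alpha,\beta}s_1(\alpha,\beta)Y_{\alpha\beta}\gamma_{\pi_{\alpha\beta}},
 \qquad \sigma_a=s_1s_a,\qquad
 (\tau_aY)_{\alpha\beta}=\sigma_a(\alpha,\beta)Y_{\alpha\beta}.
\]
Then
\begin{equation}\label{eq:QS}
 \cQ(Y)=\cS(\tau_aY)\quad\text{on }\cH_a .
\end{equation}
If the sites of $\alpha$ and $\delta$ are at distance less than $L/10$ from that of
$\beta$, the three paths between these modes form a closed path $\pi$ with $[\pi]$
trivial. In that case
\begin{equation}\label{eq:cocycle}
 \sigma_a(\alpha,\beta)\sigma_a(\beta,\delta)=\sigma_a(\alpha,\delta).
\end{equation}

Now fix $\cE$ and write $\E^{-\I tH}\cE=\cE\E^{-\I tH'}$. The operator $H'=\cE^*H\cE$
differs from $H$ only in the signs of the $J_x,J'_x,v_\pi$. For large $L$, a path $\pi$
from $\alpha$ to $\beta$ with at most $R$ links satisfies
$\gamma_\pi=\pm\gamma_{\pi_{\alpha\beta}}$, with the same sign on all $\cH_a$. Hence there
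is a self-adjoint matrix $h$, with $-\I h$ real and antisymmetric, such that
\begin{equation}\label{eq:h}
 -\I H'=\cQ(-\I h)\quad\text{on every }\cH_a,\qquad h=h_0+h_1 .
\end{equation}
Here $h_1$ comes from $V$ and does not depend on the couplings. Its entries are bounded
by $C(R)\varepsilon$, and $h_1(x,y)=0$ for $|x-y|>R$. In a fixed orthonormal basis of
$\CC^\kappa$, the matrix $h_0$ is diagonal, with one pair of entries $m,-m$ for each link
within a site. We call these numbers $m$ the {\em masses}. In case (I) the mass at $x$
is $\pm J_x\pm J'_x$. In case (II) the masses at $x$ are $\pm J_x$ and $\pm J'_x$. We
always take $\varepsilon\le1$, and we write $O(t)=\E^{-\I th}$.

\begin{theorem}\label{thm:reduce}
For every $\lambda\ge\lambda_0$ there is $\mu\ge1$ such that the following holds for
$L\ge L_0(\lambda,M,R)$. Suppose that $(\cB,\cE)$ is sparse and that
\begin{equation}\label{eq:loc}
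 \sup_{t\in\R}\|O(t)(x,y)\|\le10\,\E^{-\mu|x-y|}
 \quad\text{whenever $x\ne y$ and $\rho(x)\le2|x-y|$.}
\end{equation}
Then $\err(\E^{-\I tH}\cE)\le4\E^{-\lambda L/100}$ for all $|t|\le\E^{\lambda L/100}$.
\end{theorem}

\begin{proof}
Constants $C$ may depend on $\lambda,M,R$.

{\em Step 1: factorization of $O$.} Let
$\|Y\|_\lambda=\sup_f\|\E^{\lambda f}Y\E^{-\lambda f}\|$, where $f:T\to\R$ runs over the
functions which are $1$-Lipschitz for $d$. This norm is submultiplicative and invariant
under transposition, and
\begin{equation}\label{eq:entries}
 \|Y(x,y)\|\le\|Y\|_\lambda\,\E^{-\lambda d(x,y)} .
\end{equation}
Let $D$ be obtained from $O=O(t)$ by deleting the blocks between different cells. Put
\[
 \eta=10\sum_{x\in\Z^2\setminus\{0\}}\E^{-(\mu-2\lambda)|x|}.
\]
Lemma~\ref{lem:metric}(c), \eqref{eq:loc} and Schur's test give $\|O-D\|_\lambda\le\eta$.

Given $f$, decompose $T$ into the sets $\{j\le f<j+1\}$, $j\in\Z$. With respect to this
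decomposition, each of the five central block diagonals of $\E^{\lambda f}O\E^{-\lambda f}$
has norm at most $\E^{3\lambda}$. All other entries have $d(x,y)\ge2$, so Schur's test
applies to them as before. Thus $\|O\|_\lambda\le5\E^{3\lambda}+\eta$.

As $\mu\to\infty$ we have $\eta\to0$. So for $\mu$ large in terms of $\lambda$, power
series in the norm $\|\cdot\|_\lambda$ define
\[
 O_0=D(D^{\top}D)^{-1/2},\qquad Y=\log(O_0^{\top}O),
\]
and for all $t$,
\begin{equation}\label{eq:fact}
 O=O_0\E^{Y},\qquad\|O_0\|_\lambda\le C,\qquad\|Y\|_\lambda\le1 .
\end{equation}
The matrix $O_0$ is orthogonal and vanishes between different cells, and $Y$ is real
and antisymmetric. Both are smooth in $t$, with $O_0(0)=1$ and $Y(0)=0$.

{\em Step 2: the operators on the qubits.} Define the unitary $U_0(t)$ by
\[
 \dot U_0=U_0\,\cQ(O_0^{\top}\dot O_0),\qquad U_0(0)=1 .
\]
Each cell lies in a small square and is connected by bad edges. So \eqref{eq:deform}
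gives $U_0\in\cA_{\rm bad}$.

For $e=\{x,y\}$ with $d(e)<L/25$, let $Q_e$ be the sum of the terms of $\cQ(Y)$ whose
pair of sites is $e$. Put $Q_e=0$ for the other pairs. By \eqref{eq:entries},
$\|Q_e\|\le8\E^{-\lambda d(e)}$. If $d(e)<L/25$, then $P_e$ stays at distance less than
$L/10$ from $x$, by Lemma~\ref{lem:metric}(b). So $Q_e\in\cA(P_e)$ by \eqref{eq:deform},
and Theorem~\ref{thm:decode} applies to $U=\cE U_0\exp(\sum_eQ_e)$.

{\em Step 3: comparison on $\cH_a$.} Write $\approx$ for equality up to an error of
norm at most $C(1+|t|)L^C\E^{-\lambda L/25}$. By \eqref{eq:entries},
$\sum_eQ_e\approx\cQ(Y)$.

Fix $a$ and put $\tau=\tau_a$. If $\|Y_1\|_\lambda,\|Y_2\|_\lambda\le C$, then
\begin{equation}\label{eq:mult}
 \|\tau(Y_1Y_2)-(\tau Y_1)(\tau Y_2)\|\le CL^C\E^{-\lambda L/25}.
\end{equation}
Indeed, by \eqref{eq:entries} and Lemma~\ref{lem:metric}(b), each term of the matrix
product for which \eqref{eq:cocycle} fails is at most $C\E^{-\lambda L/25}$. We have
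$\|h\|_\lambda\le C$, and $\tau$ preserves antisymmetry. So \eqref{eq:mult} and Duhamel's
formula give $\tau O\approx\E^{-\I t\tau h}$ and $\tau(\E^Y)\approx\E^{\tau Y}$. With
\eqref{eq:fact} and \eqref{eq:mult}, we get
\[
 \Theta(t):=\E^{\I t\tau h}\,(\tau O_0)\,\E^{\tau Y}\approx1 .
\]

On matrices which vanish between different cells, $\tau$ is conjugation by a fixed
diagonal matrix of signs, by \eqref{eq:cocycle} and Lemma~\ref{lem:geo}. Hence
$\tau O_0$ is orthogonal, and $\tau(O_0^\top\dot O_0)=(\tau O_0)^\top\tau\dot O_0$.
Thus $\Theta$ is a path of orthogonal matrices starting at $1$.

The map $\cS$ integrates to a representation of the simply connected group with the
same Lie algebra. By \eqref{eq:QS} and \eqref{eq:h}, the lift of the path $\Theta$ to
that group acts on $\cH_a$ as $\E^{\I tH'}U_0\E^{\cQ(Y)}$. For $|t|\le\E^{\lambda L/100}$,
the whole path stays within $1/2$ of the identity, so its lift is the exponential of
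$\log\Theta(t)$. Since $\|\cS(Y_1)\|\le CL^4\|Y_1\|$ for every $Y_1$, we conclude that
\[
 \E^{\I tH'}U_0\E^{\cQ(Y)}=\exp\cS(\log\Theta(t))\approx1\quad\text{on }\cH_a .
\]
In particular, no phase depending on $a$ appears.

Applying this to $g_1,\dots,g_4$, we find that $\E^{-\I tH}\cE-U$ has norm at most
$\E^{-\lambda L/200}$ on $\cC$ when $L$ is large. By \eqref{eq:err2} and
Theorem~\ref{thm:decode}, $\err(\E^{-\I tH}\cE)^{1/2}\le2\E^{-\lambda L/200}$.
\end{proof}

\section{Localization away from resonances}
\label{sec:loc}

It remains to construct a sparse family $\cB$ for which \eqref{eq:loc} holds. Fix
$\mu\ge1$. Until the final proof, we condition on $\cE$. Then $h_1$ is deterministic.
The masses are independent, with values in $[-2M,2M]$ and densities bounded by $M$.
We may assume that $R$ is a positive integer.

The {\em scales} are $r=1,2,4,\dots,r_*$, where $r_*$ is the largest power of two not
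exceeding $L/100$.

\begin{definition}
Let $u\in T$, let $r$ be a scale, and let $h_\Lambda$ be the restriction of $h$ to
$\Lambda=\Lambda_{r-1}(u)$. The singular set $\Sigma(u,r)$ consists of the eigenvalues of
$h_\Lambda$ and of all other $E\in\R$ with
\[
 \|1_u(h_\Lambda-E)^{-1}1_\Lambda h1_{T\setminus\Lambda}\|_{\rm HS}\ge\frac{\E^{-400\mu r}}{2r+2R}.
\]
\end{definition}

This set depends only on the masses in $\Lambda$. Fewer than $(2r+2R)^2$ sites are
coupled to $\Lambda$. So if $h\varphi=E\varphi$, then
\begin{equation}\label{eq:regular}
 |\varphi(u)|\le\E^{-400\mu r}\max_y|\varphi(y)|\qquad\text{unless }E\in\Sigma(u,r).
\end{equation}

The first half of the next proof is the large disorder argument of Aizenman and
Molchanov \cite{am}, with a decoupling inequality for rational functions as in
\cite{ess}. For other ways of passing from a fixed energy to two boxes, see \cite{chu}.

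\begin{lemma}\label{lem:two}
Let $\nu>0$. If $\varepsilon$ is small in terms of $\mu,\nu,M,R$, then for all scales $r$
and all $u,v$ with $|u-v|\ge2r-1$,
\[
 \PP\big(\Sigma(u,r)\cap\Sigma(v,r)\ne\emptyset\big)\le(11r)^{-4}\E^{-\nu r}.
\]
\end{lemma}

\begin{proof}
Here constants depend only on $M$ and $R$. Let $\EE_m$ denote the average over one mass
$m$. If $\phi(m)$ is a quotient of polynomials of degree at most two, then
\begin{equation}\label{eq:rh}
 \big(\EE_m|\phi|^{1/4}\big)^{1/2}\le C\,\EE_m|\phi|^{1/8}.
\end{equation}
Indeed, $\xi_w=|m-w|/(1+|w|)$ satisfies $\xi_w\le C$ and $\EE_m\xi_w^{-1/2}\le C$,
uniformly in $w\in\CC$. If $\phi\ne0$, then after multiplication by a constant $|\phi|$
is a product of at most two factors $\xi_w$ and at most two factors $\xi_w^{-1}$. Then
$\EE_m|\phi|^{1/4}\le C$ and $\EE_m|\phi|^{-1/8}\le C$, and Jensen's inequality gives
\eqref{eq:rh}.

Let $\Lambda=\Lambda_{r-1}(u)$ and $\zeta\in\CC\setminus\R$. Let $\delta$ be a basis vector
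at a site outside $\Lambda$, and put $\psi=\delta-(h_\Lambda-\zeta)^{-1}1_\Lambda h\delta$.
For $x\in\Lambda$, each component of $\psi(x)$ satisfies
\[
 \psi_j(x)=-(\pm m-\zeta)^{-1}(h_1\psi)_j(x)
\]
with a mass $m$ at $x$. By Cramer's rule, \eqref{eq:rh} applies to each component of
$\psi$. Also $\EE_m|\pm m-\zeta|^{-1/4}\le C$. By the Cauchy--Schwarz inequality, the
finite numbers $f(x)=\max_j\EE|\psi_j(x)|^{1/8}$ therefore obey
\[
 f(x)\le q\max_{|y-x|\le R}f(y)\quad(x\in\Lambda),\qquad q=C\varepsilon^{1/8}.
\]
Outside $\Lambda$ we have $f\le1$. If $q<1$, it follows that $f\le1$ everywhere, and by
iteration that $f(u)\le q^{r/R}$.

A fixed $E\in\R$ is almost surely not an eigenvalue of $h_\Lambda$, because
$\det(h_\Lambda-E)$ is a nonzero polynomial in the masses. Let $\zeta\to E$. Fatou's lemma,
summation over $\delta$ and Markov's inequality give
\begin{equation}\label{eq:fixed}
 \sup_{E\in\R}\PP(E\in\Sigma(u,r))\le Cr^3\E^{50\mu r}q^{r/R}.
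\end{equation}

Square the inequality defining $\Sigma(u,r)$ and multiply by $\det(h_\Lambda-E)^2$. This
shows that $\Sigma(u,r)$ is the set where a polynomial of degree at most $32r^2$, with
negative leading coefficient and even degree, is nonnegative. So it is a union of at
most $32r^2$ compact intervals. If two such unions meet, one of them contains the left
endpoint of an interval of the other. The sets $\Sigma(u,r)$ and $\Sigma(v,r)$ are
independent, since their boxes are disjoint. Conditioning on each in turn, we see that
they meet with probability at most $64r^2$ times the bound in \eqref{eq:fixed}. The
lemma follows by taking $q$ small.
\end{proof}

For each scale $r<r_*$, fix a maximal set $T_r\subset T$ of sites at mutual distances
greater than $r$. Every site is within distance $r$ of $T_r$.

\begin{definition}
Let $r<r_*$ and $z\in T_r$. The pair $(z,r)$ is resonant if
$\Sigma(u,r)\cap\Sigma(v,r)\neq\emptyset$ for some $u,v\in\Lambda_{5r}(z)$ with
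$|u-v|\ge2r-1$. The family $\cB$ consists of those boxes which are maximal, under
inclusion, among the $\Lambda_{30r}(z)$ with $(z,r)$ resonant.
\end{definition}

Whether $(z,r)$ is resonant depends only on the masses in its {\em core}
$\Lambda_{6r}(z)$. By Lemma~\ref{lem:two}, this event has probability at most
$\E^{-\nu r}$. The bound is exponential in the perimeter of the box and not in its area,
which is why sparseness was defined through $W$.

\begin{lemma}\label{lem:W}
Let $\theta>0$. If $\nu$ is large in terms of $\theta$ and $\varepsilon$ is as in
Lemma~\ref{lem:two}, then $\PP(K\subset W)\le\theta^{|K|}$ for every $K\subset T$.
\end{lemma}

\begin{proof}
Suppose that the cores of $(z,r)$ and $(z',r')$ meet and that $r'\le r/2$. Then
$\Lambda_{30r'}(z')\subset\Lambda_{24r}(z)$. So two boxes of $\cB$ whose cores meet have the
same scale. A core meets at most $625$ cores of its own scale.

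The boundary of $\Lambda_{30r}(z)$ has $240r$ sites. If $K\subset W$, the boxes of $\cB$
whose boundaries meet $K$ thus satisfy $\sum240r\ge|K|$. Among them we can choose
greedily a family with disjoint cores and $\sum r\ge|K|/C_2$, where $C_2=240\cdot625$.
For any given family with disjoint cores, the resonance events are independent. At scale
$r$, at most $240r|K|$ boxes have a boundary which meets $K$. Summing over all families,
we obtain
\[
 \PP(K\subset W)\le\E^{-\nu|K|/(2C_2)}\prod_r\big(1+\E^{-\nu r/2}\big)^{240r|K|}.
\]
This is at most $\theta^{|K|}$ for large $\nu$.
\end{proof}

To pass from eigenfunctions to the evolution, we group the eigenfunctions by the position
of their maximum and use orthogonality within each group, as Jitomirskaya and Kr\"uger do
in \cite{jk}. This avoids counting eigenfunctions and gives an absolute constant in
\eqref{eq:loc}.

\begin{theorem}\label{thm:loc}
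Suppose that $(\cB,\cE)$ is sparse and that
\begin{equation}\label{eq:top}
 \Sigma(u,r_*)\cap\Sigma(v,r_*)=\emptyset\quad\text{whenever }|u-v|\ge2r_*-1 .
\end{equation}
Then \eqref{eq:loc} holds.
\end{theorem}

\begin{proof}
Let $\varphi_j$ be an orthonormal basis of eigenvectors of $h$, with eigenvalues $E_j$. Let
$n_j$ be a site at which $|\varphi_j|$ is maximal. By \eqref{eq:regular},
$E_j\in\Sigma(n_j,r)$ for every scale $r$.

Let $x\ne y$ satisfy $\rho(x)\le2|x-y|$, and fix $n\in T$. Let $w$ be whichever of $x,y$ is
farther from $n$, and put $k=|n-w|$. Then $k\ge|x-y|/2$ and $k\ge1$. Let $r$ be the largest
scale with $2r-1\le k$. We claim that
\begin{equation}\label{eq:claim}
 r\ge k/100\qquad\text{and}\qquad\Sigma(n,r)\cap\Sigma(w,r)=\emptyset .
\end{equation}
If $r=r_*$, this follows from $k\le L/2$ and \eqref{eq:top}. Otherwise $k<4r$. Choose
$z\in T_r$ with $|z-w|\le r$, so that $n,w\in\Lambda_{5r}(z)$. Since
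$\rho(w)\le3|x-y|<24r$, the box $\Lambda_{25r}(z)$ contains a point of $G$. If $(z,r)$ were
resonant, all edges at that point would be bad. So $(z,r)$ is not resonant, and
\eqref{eq:claim} follows.

By \eqref{eq:regular} and \eqref{eq:claim}, $|\varphi_j(w)|\le\E^{-4\mu k}|\varphi_j(n)|$
whenever $n_j=n$. Moreover $\sum_j|\varphi_j(u)|^2=\kappa\le4$ at every site $u$. The
Cauchy--Schwarz inequality now yields
\[
 \sum_{j:\,n_j=n}|\varphi_j(x)|\,|\varphi_j(y)|\le4\E^{-4\mu k}
 \le4\E^{-\mu|x-y|}\E^{-2|n-x|}.
\]
The sum of the left side over $n$ bounds $\|O(t)(x,y)\|$ for all $t$. Since
$\sum_{n\in\Z^2}\E^{-2|n|}<5/2$, we obtain \eqref{eq:loc}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main} and Corollary~\ref{cor:main}]
Take $\lambda=\max(\lambda_0,200c)$, and let $\mu$ be given by Theorem~\ref{thm:reduce}.
Choose $\theta\in(0,1)$ so small that, for large $L$,
\begin{equation}\label{eq:theta}
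 2L^2\sum_{n\ge L/10}32^n\theta^{n/200}\le\frac12\E^{-cL}.
\end{equation}
Choose $\nu\ge400c$ as in Lemma~\ref{lem:W}, and then $\varepsilon$ as in
Lemma~\ref{lem:two}. The bounds of both lemmas are uniform in $\cE$, so they also hold
without conditioning.

A site can lie in $N$ only if $\cE$ acts on one of eight specified qubits, and each qubit
is specified by at most four sites. Hence $\PP(K\subset N)\le(8p^{1/4})^{|K|}$. We take
$p=(\theta/8)^4$.

If $(\cB,\cE)$ is not sparse, some connected set of $n\ge L/10$ sites has a subset of at
least $n/200$ sites which is contained in $W$ or contained in $N$. The probability of this
is bounded by \eqref{eq:theta}. By Lemma~\ref{lem:two}, \eqref{eq:top} fails with
probability at most $L^4\E^{-\nu L/200}\le\frac12\E^{-cL}$. Outside these two events,
Theorems~\ref{thm:loc} and~\ref{thm:reduce} give
\[
 \err(\E^{-\I tH}\cE)\le4\E^{-2cL}\le\E^{-cL}\qquad\text{for }|t|\le\E^{cL},
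\]
provided $L$ is large. This proves the theorem. The corollary follows because
$0\le\err\le1$ and we may assume $\E^{-cL_0}<1/100$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{am} M. Aizenman and S. Molchanov,
{\em Localization at large disorder and at extreme energies: an elementary derivation},
Comm. Math. Phys. {\bf 157} (1993), 245--278.

\bibitem{bhm} S. Bravyi, M. B. Hastings and S. Michalakis,
{\em Topological quantum order: stability under local perturbations},
J. Math. Phys. {\bf 51} (2010), 093512.

\bibitem{bk} S. Bravyi and R. K\"onig,
{\em Disorder-assisted error correction in Majorana chains},
Comm. Math. Phys. {\bf 316} (2012), 641--692.

\bibitem{cf} A. Chapman and S. T. Flammia,
{\em Characterization of solvable spin models via graph invariants},
Quantum {\bf 4} (2020), 278.

\bibitem{ckr} Y.-A. Chen, A. Kapustin and Dj. Radi\v{c}evi\'c,
{\em Exact bosonization in two spatial dimensions and a new class of lattice gauge theories},
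Ann. Physics {\bf 393} (2018), 234--253.

\bibitem{chu} V. Chulaevsky,
{\em From fixed-energy MSA to dynamical localization: a continuing quest for elementary proofs},
arXiv:1205.5763.

\bibitem{dklp} E. Dennis, A. Kitaev, A. Landahl and J. Preskill,
{\em Topological quantum memory},
J. Math. Phys. {\bf 43} (2002), 4452--4505.

\bibitem{ess} A. Elgart, M. Shamis and S. Sodin,
{\em Localisation for non-monotone Schr\"odinger operators},
J. Eur. Math. Soc. {\bf 16} (2014), 909--924.

\bibitem{han} Z. Han, Y. Zhao, Y. Xu, Y. Wang and Z.-W. Liu,
{\em Coherent error threshold for quantum LDPC codes},
arXiv:2609.20537.

\bibitem{jk} S. Jitomirskaya and H. Kr\"uger,
{\em Exponential dynamical localization for the almost Mathieu operator},
Comm. Math. Phys. {\bf 322} (2013), 877--882.

\bibitem{kay} A. Kay,
{\em Capabilities of a perturbed toric code as a quantum memory},
Phys. Rev. Lett. {\bf 107} (2011), 270502.

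\bibitem{k03} A. Kitaev,
{\em Fault-tolerant quantum computation by anyons},
Ann. Physics {\bf 303} (2003), 2--30.

\bibitem{k06} A. Kitaev,
{\em Anyons in an exactly solved model and beyond},
Ann. Physics {\bf 321} (2006), 2--111.

\bibitem{pksc} F. Pastawski, A. Kay, N. Schuch and J. I. Cirac,
{\em Limitations of passive protection of quantum information},
Quantum Inf. Comput. {\bf 10} (2010), 580--618.

\bibitem{spir} C. Stark, L. Pollet, A. Imamo\u{g}lu and R. Renner,
{\em Localization of toric code defects},
Phys. Rev. Lett. {\bf 107} (2011), 030504.

\bibitem{tk} S. Tamiya and M. Koashi,
{\em Proof of a positive coherent-error threshold for topological quantum codes},
arXiv:2609.20708.

\bibitem{wp} J. R. Wootton and J. K. Pachos,
{\em Bringing order through disorder: localization of errors in topological quantum memories},
Phys. Rev. Lett. {\bf 107} (2011), 030503.

\bibitem{zeng} Y. Zeng, A. Hamma, Y.-R. Zhang, J.-P. Cao, H. Fan and W.-M. Liu,
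{\em Protecting topological order by dynamical localization},
arXiv:2102.03046.

\end{thebibliography}

\end{document}
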